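\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\mathop{\rm Var}}

\begin{document}

\title[BEG network: exact results]{\bf Exact thermodynamics of fully connected Blume-Emery-Griffiths neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free energy of the fully connected Blume-Emery-Griffiths network is determined rigorously for every temperature, loading and pattern activity $a$. It is given by a Parisi-type formula whose first level is the known replica-symmetric expression. At small loading and low temperature, the stored patterns are shown to be the equilibrium states for $1-1/\sqrt3<a<\sqrt{2/3}$, and both thresholds are sharp. In contrast with the Hopfield model, one condensed pattern does not always give the free energy. The quadrupolar phase is proved to exist at positive loading for $a>7/9$.
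\end{abstract}

\maketitle

\section{Introduction}

The Blume-Emery-Griffiths (BEG) network is the three-state associative memory that arises from an expansion of the mutual information between neurons and patterns \cite{DK,BV02}. Its phase diagram was calculated by Boll\'e and Verbeiren \cite{BV}, who found a larger retrieval region than in other three-state models, and a quadrupolar phase at high temperature and activity. Their replica calculation assumes replica symmetry and one condensed pattern. Rigorous work has since addressed the stability of the patterns under the zero-temperature dynamics \cite{LV,HL}. The free energy has been revisited by interpolation, together with the parallel recall of several patterns, but still assuming replica symmetry \cite{AABC}.

For the Hopfield model the free energy has recently been found by Ali {\it et al} \cite{Hop}, who also prove that one condensed pattern always suffices. Their proof uses convexity properties of Ising spins and ends with a single overlap distribution. Gaussian spin glasses with bounded vector spins have been solved in terms of an optimization over the empirical law of the spins \cite{CHI}. Neither result covers the BEG network, which has two coupled overlaps, a fluctuating neural activity and skewed non-Gaussian disorder. Our aim is to obtain its free energy without either assumption of \cite{BV}, and to decide for which activities it retrieves in equilibrium.

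We prove three theorems. The first is an exact variational formula for the free energy in the whole phase diagram. The second states that, at small loading and low temperature, the Gibbs measure sits on the stored patterns if $a$ lies between
\begin{equation}
a_-=1-1/\sqrt3\simeq0.4226,\qquad a_+=\sqrt{2/3}\simeq0.8165,
\end{equation}
and avoids them if $a<a_-$ or $a>a_+$. It rests on a sharp inequality for ternary functions. The third establishes the quadrupolar phase at positive loading. We also show that the one-pattern ansatz can give the wrong free energy, even with full replica-symmetry breaking.

Section \ref{model} fixes the notation. The free energy is derived in section \ref{mft}, and the equilibrium states are studied in section \ref{prop}. Section \ref{concl} lists what remains open. Two appendices contain the estimates for the interpolation and the proof of the inequality.

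\section{The model}\label{model}

There are $N$ neurons $\sigma_i\in\{-1,0,1\}$ and $p$ patterns, with $p/N\to\alpha>0$. The entries $\xi_i^\mu$ are independent, equal to $\pm1$ with probability $a/2$ each and to $0$ with probability $b=1-a$, where $0<a<1$. Put $\eta_i^\mu=(\xi_i^\mu)^2-a$, $A=1/a$ and $B=1/(ab)$. The Hamiltonian is
\begin{equation}
H=-\frac1{2N}\sum_{i\ne j}\sum_{\mu=1}^p\left(A^2\xi_i^\mu\xi_j^\mu\sigma_i\sigma_j+B^2\eta_i^\mu\eta_j^\mu\sigma_i^2\sigma_j^2\right),
\end{equation}
and $Z=\sum_\sigma\exp(-\beta H)$ with $\beta=1/T$. Introduce the overlaps
\begin{equation}
m_\mu=\frac AN\sum_i\xi_i^\mu\sigma_i,\qquad l_\mu=\frac BN\sum_i\eta_i^\mu\sigma_i^2 .
\end{equation}
Hoeffding's inequality for the diagonal couplings gives, almost surely and uniformly in $\sigma$,
\begin{equation}\label{energy}
-\frac HN=\frac12\left(|m|^2+|l|^2\right)-\frac{\alpha(A+B)}{2N}\sum_i\sigma_i^2+o(1).
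\end{equation}
We say that the Gibbs measure {\it concentrates} on a set if, almost surely, the complement has exponentially small weight as $N\to\infty$. The letters $c,C$ denote positive constants, and $Ds$ is the standard Gaussian measure.

\section{Mean-field theory without replica symmetry}\label{mft}

For $n\ge1$ put $\zeta_j=j/n$. The order parameters are two sequences
\[
0\le r_0\le\dots\le r_{n-1}<r_n=R,\qquad 0\le u_0\le\dots\le u_{n-1}<u_n=U .
\]
With $D_j=\sum_{i=j+1}^n\zeta_i(r_i-r_{i-1})$, define
\begin{equation}\label{S}
S(r)=1-r_n+\frac{r_0}{D_0}+\sum_{j=1}^{n-1}\frac1{\zeta_j}\ln\frac{D_{j-1}}{D_j}+\ln D_{n-1}.
\end{equation}
The single-site function $\Phi=\Phi_{-1}$ is given by the recursion
\begin{eqnarray}
\fl \Phi_{n-1}(x,y)=\ln\left(1+2\rme^{y+\Delta}\cosh x\right),\nonumber\\
\fl \Delta=\frac{\alpha\beta}2\left[A(r_n-r_{n-1}-1)+B(u_n-u_{n-1}-1)\right],\label{rec}\\
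\fl \Phi_{j-1}(x,y)=\frac1{\zeta_j}\ln\int Ds\,Dt\,\exp\left[\zeta_j\Phi_j\left(x+s\sqrt{\alpha\beta A\,\delta r_j},\,y+t\sqrt{\alpha\beta B\,\delta u_j}\right)\right].\nonumber
\end{eqnarray}
Here $\delta r_j=r_j-r_{j-1}$ and $\delta r_0=r_0$, likewise for $u$, and the step $j=0$ is a plain Gaussian average. For $k$ condensed patterns $\xi=(\xi_1,\dots,\xi_k)$ set
\begin{eqnarray}\label{Pk}
\fl P_k=\sup_{m,l\in\mathbb R^k}\ \sup_{R,U>0}\ \inf_{n,r,u}\Big\{-\frac\beta2\left(|m|^2+|l|^2\right)+\frac\alpha2\left[S(r)+S(u)\right]\nonumber\\
+\E\,\Phi(\beta A\,m\cdot\xi,\ \beta B\,l\cdot\eta)\Big\}.
\end{eqnarray}

\begin{theorem}\label{T1}
For all $\alpha,\beta>0$ and $0<a<1$, almost surely,
\[
-\beta f:=\lim_{N\to\infty}\frac1N\ln Z=\sup_kP_k .
\]
\end{theorem}

To compare with \cite{BV}, take $n=1$ and substitute $r_1-r_0=1/(1-\chi)$, $r_0=\beta Aq_1/(1-\chi)^2$, and the same for $u$ with $B,\phi,p_1$. The braces in (\ref{Pk}) then equal $-\beta$ times the replica-symmetric free energy found there.

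The proof has three steps. The first follows the truncation argument of \cite{Hop}. The second uses Guerra's hierarchical fields \cite{G}, an adaptive path \cite{BaM,CCM}, and the log-concavity method of Aronow and Lopatto as developed in \cite{BoM,CHI,CCM}. The convexity properties used in \cite{Hop} are replaced by a fixed-point argument in the second step and by a variance bound in the third.

\subsection{Condensed patterns}

Linearize (\ref{energy}) with standard Gaussian vectors $z,z'\in\mathbb R^p$. The interaction becomes
\[
\sqrt{\beta/N}\sum_{i,\mu}\left(\sqrt A\,\hat\xi_i^\mu\sigma_iz_\mu+\sqrt B\,\hat\eta_i^\mu\sigma_i^2z'_\mu\right),
\]
where the pairs $(\hat\xi,\hat\eta)=(\sqrt A\,\xi,\sqrt B\,\eta)$ are bounded and centred, with identity covariance. Outside an event of exponentially small probability both matrices have norm at most $C\sqrt N$ \cite{V}. Restricting to a ball $|z|^2+|z'|^2\le C_1N$ then changes $Z$ by at most a factor $2$.

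Fix $\delta>0$ and $k\ge2C_1/\delta^2$. Let $Z_{k,\delta}$ be the integral over the part of the ball where $|z_\mu|+|z'_\mu|\le\delta\sqrt N$ for all $\mu>k$. At most $p^k$ permuted copies of this region cover the ball. Moreover, $\ln Z_{k,\delta}$ is a convex $C\sqrt N$-Lipschitz function of the pairs, so deviations of order $N$ from its mean are exponentially unlikely \cite{T95}. Hence $\ln Z=\E\ln Z_{k,\delta}+o(N)$ almost surely.

Now interpolate between the pairs with $\mu>k$ and independent standard Gaussians. The first two moments agree, and changing one pair changes the Gibbs weights by a bounded factor. Approximate integration by parts therefore bounds the change of $\E\ln Z_{k,\delta}$ by the maximum, along the interpolation, of
\[
CN^{-3/2}\sum_i\sum_{\mu>k}\E\left\langle(|z_\mu|+|z'_\mu|)^3\right\rangle\le C\delta N .
\]
The Gaussian model is invariant in law under separate rotations of $(z_\mu)_{\mu>k}$ and $(z'_\mu)_{\mu>k}$. The cutoff is thus violated with vanishing mean Gibbs probability and can be removed, and so can the ball. We call the result the {\it $k$-pattern model}. Since $P_k$ increases with $k$ and $\delta$ is arbitrary, it suffices to show that its pressure, $N^{-1}$ times the logarithm of its partition function, tends to $P_k$.

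From now on $z,z'\in\mathbb R^{p-k}$, and the first $k$ patterns are fixed. Put
\[
y=(y^1,y^2,y^3,y^4)=(\sigma,\ \sigma^2,\ \sqrt{\beta A}\,z,\ \sqrt{\beta B}\,z')
\]
and $X(y)=N^{-1/2}(y^1\cdot Wy^3+y^2\cdot W'y^4)$, with $W,W'$ standard Gaussian matrices. For a one-site potential $\lambda$ let
\begin{equation}\label{FN}
\fl F_N(\lambda)=\frac1N\E\ln\sum_\sigma\int\exp\Big[X(y)+\sum_i\Big(\lambda(\xi_i,\sigma_i)-\frac{\alpha\beta}2(A+B)\sigma_i^2\Big)\Big].
\end{equation}
Here $\xi_i=(\xi_i^1,\dots,\xi_i^k)$, and the integral is the uniform average over $|z|^2=(p-k)R$, $|z'|^2=(p-k)U$. Let $\Phi^\lambda$ be the value at the origin of the recursion (\ref{rec}) started from $\ln\sum_s\exp[\lambda(\xi,s)+xs+(y+\Delta)s^2]$. We shall prove
\begin{equation}\label{claim}
F_N(\lambda)\to P(\lambda):=\inf_{n,r,u}\left\{\E\,\Phi^\lambda+\frac\alpha2\left[S(r/R)+S(u/U)\right]\right\}.
\end{equation}

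This implies the theorem. Indeed, write the $2k$ condensed Gaussian variables as $\sqrt{\beta N}(m,l)$. They cost $\beta(|m|^2+|l|^2)/2$ per site and produce $\lambda=\beta A(m\cdot\xi)s+\beta B(l\cdot\eta)s^2$. The radial density of $z$ contributes $\alpha(1-R+\ln R)/2$, and $S(r)=S(r/R)+1-R+\ln R$. When the matrix norms are at most $C\sqrt N$, the pressure is Lipschitz in $(m,l,\sqrt R,\sqrt U)$. Laplace's method then gives $P_k$.

\subsection{Fixed occupation numbers}

Let $\nu(\xi,s)$ be the fraction of sites with $\xi_i=\xi$ and $\sigma_i=s$. Let $G_N(\nu)$ be (\ref{FN}) at $\lambda=0$, with the sum restricted to a given $\nu$. All self-overlaps $\rho^\gamma=|y^\gamma|^2/N$ are then constant.

For $\gamma=1,\dots,4$ take a sequence $0\le h_0^\gamma\le\dots\le h_{n-1}^\gamma$. Let $x_0,\dots,x_{n-1}$ be a Gaussian random walk in the space of $y$, with independent coordinates, such that those of block $\gamma$ have variance $h_j^\gamma$ at step $j$. Define
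\begin{equation}\label{Yj}
\fl Y_{n-1}=\ln\sum_\sigma\int\rme^{\sqrt tX(y)+x_{n-1}\cdot y},\qquad
Y_{j-1}=\frac1{\zeta_j}\ln\E\left[\rme^{\zeta_jY_j}\mid W,W',x_{j-1}\right]
\end{equation}
and
\[
\varphi(t,h)=\frac1N\E Y_0-\frac t2(\rho^1\rho^3+\rho^2\rho^4)-\frac12\sum_\gamma h_{n-1}^\gamma\rho^\gamma .
\]
The recursion defines a probability law for $(W,W',x,y)$, whose density with respect to the a priori measure is
\begin{equation}\label{tilt}
\exp\Big[\sqrt tX(y)+x_{n-1}\cdot y-\frac1n\sum_{j=0}^{n-1}Y_j\Big].
\end{equation}
Let $Q_j^\gamma=y^\gamma\cdot\tilde y^\gamma/N$, where $y,\tilde y$ are independent samples given $W,W',x_0,\dots,x_j$. If $M_j$ is their conditional mean, then $\pi_j^\gamma:=\E Q_j^\gamma=\E|M_j^\gamma|^2/N$ is nonnegative and nondecreasing in $j$. Gaussian integration by parts gives, as in \cite{G},
\begin{equation}\label{der}
\frac{\partial\varphi}{\partial h_j^\gamma}=-\frac{\pi_j^\gamma}{2n},\qquad
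\frac{\partial\varphi}{\partial t}=-\frac1{2n}\sum_j\E\left[Q_j^1Q_j^3+Q_j^2Q_j^4\right].
\end{equation}

Write $(v,h)=n^{-1}\sum_{j<n}v_jh_j$. The sign $\simeq$ will mean equality up to $C/n+o(1)$ as $N\to\infty$, with $C$ independent of $n$. In \ref{appA} we show that
\begin{equation}\label{conc}
\frac1n\sum_j\Var Q_j^\gamma\simeq0,
\end{equation}
uniformly in $\nu$, $t$ and all $h$ whose increments, including $h_0^\gamma$, are at least $n^{-2}$.

Choose any $r,u$ and follow the path $t=1-s$, $0\le s\le1$, with $h_j^\gamma(0)=(j+1)/n^2$ and
\begin{equation}\label{ode}
\dot h^1=\alpha\beta Ar,\quad\dot h^2=\alpha\beta Bu,\quad\dot h^3=\pi^1,\quad\dot h^4=\pi^2 .
\end{equation}
The increments of $h$ never decrease. At fixed $N$ the right-hand side is bounded, continuous, and smooth in $h$. So the solution exists and depends continuously on $(r,u)$. By (\ref{der}) and (\ref{conc}), the terms $(\pi^1,\pi^3)$ and $(\pi^2,\pi^4)$ cancel in $\rmd\varphi/\rmd s$. With $h=h(1)$ we obtain
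\begin{equation}\label{sum}
\varphi(1,0)\simeq\varphi(0,h)+\frac{\alpha\beta}2\left[A(r,h^3)+B(u,h^4)\right].
\end{equation}

At $t=0$ the neurons and the two spheres decouple, and we use two known limits. Both are uniform in $\nu$ and in bounded $h$.

First, for non-interacting spins with finitely many values, the hierarchical pressure at fixed occupation numbers converges to the Legendre transform of the unconstrained one \cite{Pan,CHI}. We apply this to each group of sites with the same $\xi$. Since $G_N(\nu)-\varphi(1,0)=\alpha\beta\rho^1[A(R-1)+B(U-1)]/2+o(1)$, the terms proportional to $\rho^1$ add up to $\Delta\rho^1$. The neurons therefore contribute $\inf_\lambda\{\E\,\Phi^\lambda-\lambda\cdot\nu\}$ to $G_N(\nu)$.

Second, the sphere of $z$ contributes $\frac\alpha2\Gamma(\beta ARh^3)$, where \cite{T06}
\begin{equation}\label{Gamma}
\fl \Gamma(h)=\inf\Big\{\Lambda_{n-1}-1-\ln\Lambda_{n-1}-h_{n-1}+\frac{h_0}{\Lambda_0}+\sum_{j=1}^{n-1}\frac1{\zeta_j}\ln\frac{\Lambda_j}{\Lambda_{j-1}}\Big\}.
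\end{equation}
The infimum is over $\Lambda_0>0$, with $\Lambda_j=\Lambda_{j-1}+\zeta_j\,\delta h_j$. In \ref{appA} we check that, for $h_0>0$ and $0\le v_0\le\dots\le v_{n-1}<v_n=1$,
\begin{equation}\label{dual}
\Gamma(h)+(v,h)\le S(v),
\end{equation}
with equality at a sequence $v=v[h]$ that depends continuously on $h$.

Inserting (\ref{dual}) in (\ref{sum}) bounds $G_N(\nu)$ from above, for every $(r,u)$ and up to the error in $\simeq$, by
\[
\inf_\lambda\{\E\,\Phi^\lambda-\lambda\cdot\nu\}+\frac\alpha2\left[S(r/R)+S(u/U)\right].
\]
For the opposite bound, consider the map
\[
(r,u)\mapsto\left(R\,v[\beta ARh^3(1)],\ U\,v[\beta BUh^4(1)]\right).
\]
It is a continuous map of the compact convex set of pairs of nondecreasing sequences in $[0,R]^n\times[0,U]^n$ into itself. By Brouwer's theorem it has a fixed point, and there (\ref{dual}) is an equality for both spheres. An $n$-step sequence is also an admissible sequence for every multiple of $n$. Letting $N\to\infty$ and then $n\to\infty$, we conclude that
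\begin{equation}\label{G}
G_N(\nu_N)\to G(\nu)=\inf_\lambda\{P(\lambda)-\lambda\cdot\nu\}\qquad\mbox{whenever }\nu_N\to\nu .
\end{equation}

\subsection{Removing the constraint}

There are polynomially many $\nu$. By Gaussian concentration, $F_N(\lambda)$ tends to $F(\lambda)=\max_\nu\{G(\nu)+\lambda\cdot\nu\}$, and (\ref{G}) gives $F\le P$.

Normalize $\lambda(\xi,0)=0$. We claim that $F$ is strictly convex. The second derivative of $F_N$ in a direction $\lambda'$ is $N^{-1}$ times the mean thermal variance of $\sum_i\lambda'(\xi_i,\sigma_i)$. Given $z,z'$ the neurons are independent, and on the event $\|W\|,\|W'\|\le C\sqrt N$ the squares of their local fields sum to at most $CN$. For each $\xi$, at least half of the sites with $\xi_i=\xi$ thus have bounded fields. The conditional variance, and hence the variance, is at least $cN|\lambda'|^2$, locally uniformly in $\lambda$. This proves the claim.

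Fix $\lambda_0$ and a maximizing $\nu$. The strictly convex function $F(\lambda)-\lambda\cdot\nu$ attains its minimum $G(\nu)$ at $\lambda_0$. Since $P\ge F$, any minimizing sequence in (\ref{G}) converges to $\lambda_0$. As $P$ is Lipschitz, $P(\lambda_0)=F(\lambda_0)$. This proves (\ref{claim}) and theorem \ref{T1}.

\section{Thermodynamic and retrieval properties}\label{prop}

We now ask which states dominate the Gibbs measure. We first solve the ground-state problem for finitely many patterns, uniformly in their number, and then pass to $\alpha>0$.

\subsection{Low loading}

A state is described by a function $\sigma\in\{-1,0,1\}$ of the pattern entries $\xi_1,\dots,\xi_k$ at a site, and possibly of independent randomness. Put
\[
m_\mu=A\,\E\xi_\mu\sigma,\quad l_\mu=B\,\E\eta_\mu\sigma^2,\quad q=\E\sigma^2,\quad\cE=|m|^2+|l|^2 .
\]
The energy per site is $-\cE/2$, and a stored pattern has $\cE=2$. Bessel's inequality gives
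\begin{equation}\label{bessel}
|m|^2\le q/a,\qquad|l|^2\le q(1-q)/(ab).
\end{equation}

It has long been known that non-binary patterns can favour mixtures \cite{AGS}. Here two mixtures are decisive:
\begin{eqnarray}
\fl \sigma=\xi_1\xi_2^2:\qquad m=(a,0),\quad l=(a,a),\quad\cE=3a^2,\label{and}\\
\fl \sigma=\xi_1+(1-\xi_1^2)\xi_2:\qquad m=(1,b),\quad l=(b,b),\quad\cE=1+3b^2.\label{or}
\end{eqnarray}
The first masks one pattern by the support of another. The second fills the blanks of one pattern with another, as in the hierarchical states of \cite{multi}. They lie below the stored patterns for $a>a_+$ and $a<a_-$, respectively. No state, with any number of patterns, does so earlier.

\begin{proposition}\label{ineq}
If $a_-<a<a_+$, then $\cE\le2$ for every $k$ and every $\sigma$. If $\cE\to2$ along a sequence of states, with $k$ arbitrary, then $\max_\mu\min(|m_\mu|,l_\mu)\to1$.
\end{proposition}

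The proof is in \ref{appB}. The statement is related to the Friedgut-Kalai-Naor theorem \cite{FKN,Nay} and to level-one bounds on the unbiased cube \cite{Yu,HO}, but it requires sharp constants for a biased measure and two coupled functions.

\subsection{Finite loading}

\begin{theorem}\label{T2}
Let $\mathcal R_\epsilon$ be the set of configurations that differ from one of the $\pm\xi^\mu$ in at most $\epsilon N$ sites.

(i) Let $a_-<a<a_+$ and $\epsilon>0$. There are $\alpha_0,T_0>0$ such that the Gibbs measure concentrates on $\mathcal R_\epsilon$ for $0<\alpha<\alpha_0$ and $T<T_0$.

(ii) Let $a<a_-$ or $a>a_+$. There are $\epsilon,\alpha_0,T_0>0$ such that it concentrates on the complement of $\mathcal R_\epsilon$ for $0<\alpha<\alpha_0$ and $T<T_0$.
\end{theorem}

\noindent{\it Proof.} Let $g$ be a Lipschitz function on $\mathbb R^2$, and let $(x,y)$ range over a ball of fixed radius in $\mathbb R^{2p}$. Almost surely, for large $N$,
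\begin{equation}\label{ulln}
\sup_{x,y}\Big|\frac1N\sum_ig(x\cdot\xi_i,y\cdot\eta_i)-\E\,g(x\cdot\xi,y\cdot\eta)\Big|\le C\sqrt\alpha ,
\end{equation}
where $\xi_i,\eta_i$ now have $p$ components. Indeed, the increments of this centred process are sub-Gaussian at scale $C/\sqrt N$ times the Euclidean distance. Dudley's tail bound \cite[section 8.1]{V} gives (\ref{ulln}) with probability at least $1-2\rme^{-p}$.

Take $g(s,t)=(A|s|+Bt)_+$. The sum in (\ref{ulln}) is then $\max_\sigma(x\cdot m+y\cdot l)$ for the network. The expectation is the support function of the convex set of vectors $(m,l)$ of the previous subsection, with $k=p$. So the overlap vector of every configuration lies within $C\sqrt\alpha$ of that of a low-loading state.

(i) A pattern has $|m|^2+|l|^2\ge2-o(1)$. By (\ref{energy}), the configurations with $|m|^2+|l|^2\le2-\delta$ have total weight at most $3^N\exp[-\beta N(\delta/2-C\alpha-o(1))]$. For small $\delta$ and $\alpha$, proposition \ref{ineq} shows that every other configuration has $|m_\mu|,l_\mu\ge1-\epsilon/2$ for some $\mu$. It then differs from $\pm\xi^\mu$ on a fraction at most $\epsilon/2+o(1)$ of the active sites and of the inactive sites.

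(ii) A configuration in $\mathcal R_\epsilon$ has some $l_\mu\ge1-C\epsilon$. The nearby low-loading state has $|q-a|\le C(\epsilon+\sqrt\alpha)$, so (\ref{bessel}) gives $|m|^2+|l|^2\le2+C(\epsilon+\sqrt\alpha)$. One of the configurations (\ref{and}), (\ref{or}) has a value above $2+c$. The same comparison of energy and entropy completes the proof. \hfill$\square$

\medskip
The activities $1/2$, $2/3$ and $0.8$ studied in \cite{BV} all lie inside the window. For these, theorem \ref{T2} confirms a thermodynamically stable retrieval region, which contains no quadrupolar equilibrium state.

The supremum in theorem \ref{T1} cannot in general be restricted to $k=1$. Take $a=0.85$. The bound (\ref{ulln}) also holds for the one-pattern model, whose other patterns are Gaussian. The squared correlation of a two-valued variable with a Gaussian is at most $2/\pi$. Using this at fixed $\xi_1^2$, together with (\ref{bessel}), gives for that model
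\[
\cE\le\frac qa+l_1^2+\frac2\pi\Big(\frac{q(1-q)}{ab}-l_1^2\Big),\qquad|l_1|\le\frac{\max(q,1-q)}a .
\]
The resulting bound is largest for some $q\ge1/2$, where it is at most $6.17q-4.49q^2<2.12$. Hence $P_1\le\ln3+\beta(1.06+C\sqrt\alpha)$, whereas (\ref{and}) gives $-\beta f\ge\beta(1.08-C\alpha)$. Thus $-\beta f>P_1$ for small $\alpha$ and $T$.

\subsection{The quadrupolar phase}

\begin{theorem}\label{T3}
Let $a>7/9$. There are $c>0$ and an open interval of temperatures around $2/(9ab)$ on which the following holds. For every $\epsilon>0$ and all sufficiently small $\alpha>0$, the Gibbs measure concentrates on configurations with $|m|\le\epsilon$ and $\max_\mu|l_\mu|\ge c$.
\end{theorem}

\noindent{\it Proof.} Consider, on a large fixed ball of $\mathbb R^{2p}$,
\[
\fl \Psi(x,y)=-\frac\beta2(|x|^2+|y|^2)+\E\ln\left(1+2\rme^{\beta By\cdot\eta}\cosh(\beta Ax\cdot\xi)\right),
\]
and let $\Psi_N$ be its empirical version. Add to $(m,l)$ Gaussian noise of variance $1/(\beta N)$ per coordinate, which has norm $O(\sqrt\alpha)$. Up to factors $\rme^{O(\alpha N)}$, the sum has density $Z^{-1}(\beta N/2\pi)^p\rme^{N\Psi_N}$, and $Z\ge\rme^{N\max\Psi_N}$. The volume of the ball times $(\beta N/2\pi)^p$ is at most $(C/\alpha)^p$. By (\ref{ulln}), the overlaps therefore concentrate where $\Psi$ is as close as we wish to its maximum, if $\alpha$ is small.

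At $T=2/(9ab)$ we have $\beta B=9/2$ and $\beta A=9b/2<1$. From $\ln\cosh s\le s^2/2$,
\[
\Psi(x,y)\le\Psi(0,y)-\frac\beta2(1-\beta A)|x|^2 ,
\]
so $|x|$ is small at near-maximizers. Furthermore $\Psi(0,y)=\ln3+\E\,w(9y\cdot\eta/2)$, where
\[
w(s)=\ln\frac{1+2\rme^s}3-\frac{2s}3-\frac{s^2}9=-\frac{s^3}{81}+O(s^4).
\]
Since $\E\eta_1^3=ab(b-a)<0$, one small positive component of $y$ gives $\max\Psi\ge\ln3+c$. On the other hand $w(s)+w(-s)\le0$, because $(5+4\cosh s)/9\le\rme^{2s^2/9}$ term by term. So $w$ has nonpositive mean under any centred Gaussian. As $w'''$ is bounded, replacing the $\eta_\mu$ by Gaussians one at a time gives
\[
\Psi(0,y)\le\ln3+C\sum_\mu|y_\mu|^3\le\ln3+C\max_\mu|y_\mu| .
\]
Near-maximizers thus have a component of $y$ bounded away from zero. Finally, $\Psi$ is continuous in $\beta$, uniformly on the ball and in $p$, so these conclusions persist on an interval. \hfill$\square$

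\section{Concluding remarks}\label{concl}

The free energy of the BEG network is given by (\ref{Pk}) at all temperatures, loadings and activities. Equilibrium retrieval at small loading and low temperature has the sharp activity thresholds $a_\pm$. Both are set by mixtures of two patterns, which a one-pattern theory cannot describe. The quadrupolar order predicted in \cite{BV} is present at positive loading, in particular for $a=0.8$.

We have not solved the variational problem numerically, and the cases $a=a_\pm$ of theorem \ref{T2} remain open. The theorems concern equilibrium. They do not determine the critical capacity at which metastable retrieval states disappear.

\appendix

\section{Estimates for the interpolation}\label{appA}

{\it Proof of (\ref{conc}).} Fix a block $\gamma$. Each $Y_j$ is a convex function of $(W,W',x_j)$. Its derivatives in $x_j$ are, with $M_n=y$,
\begin{equation}\label{hess}
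\fl \nabla Y_j=M_j,\qquad\nabla^2Y_j=\sum_{i=j+1}^n\zeta_i\,\E_j(M_i-M_{i-1})^{\otimes2}\ge\frac1n{\rm Cov}_j(y),
\end{equation}
where the index $j$ denotes conditioning on $W,W',x_0,\dots,x_j$. Let $\partial_j$ be the derivative in $x_j$ along the vector $y^\gamma/N$, and put $L_j=\partial_jY_j=y^\gamma\cdot M_j^\gamma/N$. This quantity is bounded.

Permutations of sites with equal $\xi_i$, and rotations of $z$ and $z'$, act transitively on the configurations. Applied also to $W,W'$ and $x$, they preserve the law (\ref{tilt}) and $L_j$. Hence $\E[L_j\mid y]=\pi_j^\gamma$ does not depend on $y$.

Given $y$, the law of $(W,W',x)$ has a density $\rme^{-V}$ which is the a priori Gaussian density times a log-concave factor. We have $\partial_jV=L_j/n+\ell_j$, where $\ell_j$ is affine in $x$ and has Gaussian variance at most $Cn^2/N$. By the Brascamp-Lieb inequality \cite{BL}, the log-concave factor does not increase this variance. Integration by parts gives ${\rm Cov}(\partial_jV,L_i\mid y)=\E[\partial_jL_i\mid y]$, and $\partial_jL_i=0$ for $i\ne j$. Therefore
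\begin{equation}\label{cov}
{\rm Cov}(L_j,L_i)=n\,\delta_{ij}\,\E\,\partial_j^2Y_j+O(n^2/\sqrt N).
\end{equation}
Taking $i=j+1$ shows that
\[
\Var L_j\le\Var(L_{j+1}-L_j)+o(1)\le\frac CN\E|M_{j+1}-M_j|^2+o(1).
\]
Martingale increments are orthogonal, so $\sum_j\Var L_j\le C+o(1)$. Taking $i=j$ in (\ref{cov}) and using (\ref{hess}) gives $\E(Q_j^\gamma-L_j)^2\le n\,\E\,\partial_j^2Y_j=\Var L_j+o(1)$. These two bounds prove (\ref{conc}).

\medskip\noindent
{\it Proof of (\ref{dual}).} Form the $D_j$ from $v$, and let $\Gamma_*$ be the braces in (\ref{Gamma}) at $\Lambda_0=1/D_0$. We use the identities
\[
\fl \Lambda_jD_j-\Lambda_{j-1}D_{j-1}=\zeta_j(D_j\,\delta h_j-\Lambda_{j-1}\,\delta v_j),\qquad D_j+\zeta_jv_j=1-\frac1n\sum_{i=j}^{n-1}v_i .
\]
Summation by parts gives
\[
\fl S(v)-(v,h)-\Gamma_*=\sum_{j=1}^{n-1}\Big(\frac1{\zeta_j}-\frac1{\zeta_{j+1}}\Big)\left[\Lambda_jD_j-1-\ln(\Lambda_jD_j)\right]\ge0,
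\]
which proves the inequality. For $h_0>0$ the braces are strictly convex in $\Lambda_0$ and diverge at $0$ and $\infty$. The minimizer is thus unique and continuous in $h$. At the minimizer define $v[h]$ by $v_0=h_0/\Lambda_0^2$ and $\delta v_j=\delta h_j/(\Lambda_j\Lambda_{j-1})$ for $1\le j<n$. Stationarity reads $1-v_{n-1}=1/\Lambda_{n-1}$. Then $D_j=1/\Lambda_j$ for all $j$, and equality holds.

\section{Proof of proposition \ref{ineq}}\label{appB}

Write $\xi_\mu=\tau_\mu\varepsilon_\mu$, with $\tau_\mu\in\{0,1\}$ and independent symmetric signs $\varepsilon_\mu$, and put $\kappa=a/b$. We first prove
\begin{equation}\label{goal}
\cE\le2-c\,(q-a)^2,
\end{equation}
with $c$ depending only on $a\in(a_-,a_+)$.

\subsection{Two-valued functions}

Let $f\in\{0,1\}$ depend on $\tau$ and on independent randomness. Put $q=\E f$, $l_\mu=B\,\E\eta_\mu f$ and
\[
e=f-q-l\cdot\eta,\qquad d=d(f)=\E e^2=q(1-q)-ab|l|^2 .
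\]
Let $f_1,f_0$ be the restrictions to $\tau_1=1,0$, with residuals $e_1,e_0$. Put $t=1-\E f_1$ and $s=\E f_0$. Then $l_1=1-t-s$, $d(f_1)\le t$ and $d(f_0)\le s$. Let $a_*=\min(a,b)$ and $\psi(x)=x(1-x/a_*)_+$, which is $1$-Lipschitz for $x\ge0$.

The function $\cos(\min(\sqrt x,\pi))$ is convex and lies below $\cos\sqrt x$. By Jensen's inequality, any random variable $e$ with $\E e^2\le1/4$ satisfies
\begin{equation}\label{cos}
\E\cos2\pi e\ge\cos\left(2\pi\sqrt{\E e^2}\right)\ge\pi\left(1/4-4\E e^2\right),
\end{equation}
the last expression being the tangent at $\E e^2=1/16$.

\begin{lemma}\label{L}
(i) $d\ge ab|l_1|(1-|l_1|)+\rho$, where $\rho=\E(ae_1+be_0)^2$.

(ii) If all $|l_\mu|\le3/4$, then $d\ge\min\{3ab/16,\ q(1-q)/4\}$.

(iii) $d\ge\psi(q)/4$ and $d\ge\psi(1-q)/4$.
\end{lemma}

\noindent{\it Proof.} (i) The sum $e=(ae_1+be_0)+\eta_1(f_1-f_0-l_1)$ is orthogonal, and $\E(f_1-f_0)^2\ge|l_1|$.

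(ii) Suppose $d<3ab/16\le3/64$. By (i), all $|l_\mu|<1/4$. Hence
\[
|\E\,\rme^{2\pi\rmi l_\mu\eta_\mu}|^2=1-4ab\sin^2\pi l_\mu\le\exp(-32ab\,l_\mu^2).
\]
Since $f$ is an integer, (\ref{cos}) gives $16ab|l|^2\le-\ln\cos(2\pi\sqrt d)\le34d$. The last bound follows from convexity and the value at $d=3/64$. Thus $q(1-q)\le4d$.

(iii) We may assume $q\le a_*$. If some $|l_\mu|>3/4$, then $|l_\mu|\le q/a_*$ and (i) give $d\ge ab\,\psi(q)/a_*\ge\psi(q)/2$. Otherwise use (ii), with $\psi\le a_*/4\le ab/2$ and $\psi(q)\le q(1-q)$. The same argument applies to $1-f$. \hfill$\square$

\subsection{The range $2/3\le a<a_+$}

Condition on all the signs, and let $q(\varepsilon),l(\varepsilon)$ refer to $f=\sigma^2$ at fixed $\varepsilon$. Since $\sigma$ does not depend on $\varepsilon_\mu$ when $\tau_\mu=0$, we have $am_\mu=\E\varepsilon_\mu\sigma$. Bessel's inequality gives $a^2|m|^2\le\E q(\varepsilon)^2$. Also $a|m|^2\le\E q(\varepsilon)$ and $|l|^2\le\E|l(\varepsilon)|^2$. Put $\omega=\min(\kappa-2,1)$. It therefore suffices to show, for two-valued $f$ with $q=a(1-\theta)$, that
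\[
\fl J:=\omega\frac{q^2}{a^2}+(1-\omega)\frac qa+|l|^2-2=\theta\left[\kappa-2-\omega-(\kappa-\omega)\theta\right]-\frac d{ab}
\]
is at most $-c\theta^2$.

For $\kappa\le3$ we get $J\le-2\theta^2$. Otherwise $3<\kappa<2+\sqrt6<9/2$, $\omega=1$, and only $\theta>0$ needs attention. There are three cases.

If some $l_\mu<-3/4$, then $q<a/4+b$. So $\theta>3/4-1/\kappa>(\kappa-3)/(\kappa-1)$, and $J\le-c$.

If all $|l_\mu|\le3/4$, apply lemma \ref{L}(ii). Either $d/(ab)\ge3/16$, while the first term of $J$ is at most $(\kappa-3)^2/[4(\kappa-1)]<9/56$. Or $d\ge q(1-q)/4$, and then
\[
J+2\le(1-\theta)^2+\frac34(1-\theta)\Big(1+\frac92\theta\Big)<1.8 .
\]

Finally let $l_1>3/4$. Then $w=t+s<1/4$ and $\theta=t-s/\kappa$, so $w(1-w)\ge\theta(1-\theta)+s/2$. Lemma \ref{L}(i) gives
\[
J\le-\frac{2-3a^2}b\,\theta+(a-2b)\,\theta\Big(1-\frac\theta b\Big)-\frac s2-\frac\rho{ab}.
\]
The first term is $-c\theta$ because $a<a_+$. Since $a-2b<1/2$ and $\psi(\theta)\le\psi(t)+s/3$, the others add up to at most $(a-2b)\psi(t)-s/3-\rho/(ab)$. By lemma \ref{L}(iii) and the triangle and Cauchy-Schwarz inequalities,
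\[
\frac{a^2}4\psi(t)\le a^2d(f_1)\le\left(\sqrt\rho+b\sqrt s\right)^2\le(ab+3b^2)\Big(\frac\rho{ab}+\frac s3\Big).
\]
Their sum is thus nonpositive, because $\kappa^2/[4(\kappa+3)]\ge(\kappa-2)/(\kappa+1)=a-2b$ for $\kappa\ge3$.

\subsection{The range $a_-<a<2/3$}

We begin with two relations valid for all $a$. Replace $\sigma(\xi)$ by $\varepsilon_0\sigma(\varepsilon_0\xi)$, with a new random sign $\varepsilon_0$. This preserves $m,l,q$ and makes $\sigma$ odd under reversal of all signs. Take $f=\sigma^2$ and put
\[
\tilde e=(\sigma-m\cdot\xi)+e,\qquad D=\E\tilde e^2=q-a|m|^2+d .
\]
Then $\tilde e/2$ is the residual of the two-valued function $g=(\sigma+\sigma^2)/2$ after projection on $1,\xi_\mu,\eta_\mu$, and
\begin{equation}\label{id}
\cE-2=K-\delta,\qquad K=\frac{(q-a)(2b-q)}{ab},\qquad\delta=\frac Da+\frac db .
\end{equation}

Split $\tilde e$ into its average over $\xi_1$ and the rest. The even part of the average has squared norm $\rho'=\E(a\bar e_1+be_0)^2\le\rho$, where $\bar e_1$ is $e_1$ averaged over $\varepsilon_1$. The rest has squared norm $4\sum_{x<x'}p_xp_{x'}\Var(g_x-g_{x'})$, where $g_x$ is the restriction to $\xi_1=x$ and $p_x$ its probability. These three differences have means of modulus $|m_1|$ and $|l_1\pm m_1|/2$. As in lemma \ref{L}(i),
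\[
D\ge a^2|m_1|(1-|m_1|)+ab\,(2M-m_1^2-l_1^2)+\rho',
\]
where $M=\max(|m_1|,|l_1|)$. Put $M'=\min(|m_1|,|l_1|)$. Adding lemma \ref{L}(i) yields
\begin{equation}\label{infl}
\delta\ge(M-b)(1-M)+(1-M')(b+M')+\frac{\rho'}{ab}.
\end{equation}

Now let $a_-<a<2/3$, so that $a>0.42$ and $0.73<\kappa<2$. For $q\le a$, (\ref{goal}) follows from (\ref{id}). Assume $q=a+b\theta$ with $\theta>0$.

\medskip\noindent
{\it One large overlap.} Suppose that $M>b$ for some pattern, labelled $1$. If $M'\le a$, then (\ref{infl}) gives $\delta\ge b$. On the other hand $K\le b(2-\kappa)^2/(4a)<0.97\,b$, so $\cE\le2-c$.

If $M'>a$, then $|m_1|+|l_1|>1$. As $l_1\ge\E f_1-1\ge|m_1|-1$, this forces $l_1>a$. Thus $w=t+s<b$, and (\ref{infl}) gives $\delta\ge w(1+b-w)+\rho'/(ab)$. Using $\theta=s-\kappa t$ and $w-\theta=t/b$, we obtain
\[
\cE-2\le-\frac{1-3b^2}a\,\theta+(b-a)\,\theta\Big(1-\frac\theta a\Big)-\frac{1-\theta}b\,t-\frac{\rho'}{ab}.
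\]
The first two terms equal $\theta[(b-a)(2-\theta)-ab]/a$, which settles $a\ge1/2$. For $a<1/2$, the first term is $-c\theta$ because $a>a_-$, and we need the rest to be nonpositive. This is clear for $\theta\ge a$. For $\theta<a$, use $b-a<1/6$ and $\psi(\theta)\le\psi(s)+t$. The rest is then at most $(b-a)\psi(s)-5t/6-\rho'/(ab)$. As before,
\[
\frac{b^2}4\psi(s)\le b^2d(f_0)\le\left(\sqrt{\rho'}+a\sqrt t\right)^2\le\Big(ab+\frac65a^2\Big)\Big(\frac{\rho'}{ab}+\frac{5t}6\Big).
\]
It remains to note that $4\kappa(1-\kappa)(b+6a/5)<0.79\times1.1<1$.

\medskip\noindent
{\it No large overlap.} Suppose that all $|m_\mu|,|l_\mu|\le b$. The modulus of $\E\,\rme^{\rmi\pi(m\cdot\xi+l\cdot\eta)}$ is the product of the factors $|b+a\rme^{\rmi\pi l_\mu}\cos\pi m_\mu|$. If $|m_\mu|\le1/2$, the factor is at most $1-4am_\mu^2$. Otherwise $1/2<|m_\mu|\le b<1/\sqrt3$, so $-1/4<\cos\pi m_\mu<0$ and $\cos\pi l_\mu>-1/4$. The square of the factor is then at most $b^2+(1-b^2)/16\le3/8$. In both cases the factor is at most $\exp(-1.47m_\mu^2)$. Applying (\ref{cos}) to $\tilde e/2$ gives
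\begin{equation}\label{Dlow}
D\ge\frac14-\frac1\pi\rme^{-1.47|m|^2}.
\end{equation}
We assume $|m|^2\ge2-|l|^2$ and show that $a(\cE-2)=aK-D-\kappa d<-0.001$.

For $a\ge1/2$ we have $|l|^2\le9/8$, so $D>0.16$, while $aK\le b(2-\kappa)^2/4\le1/8$.

For $a<1/2$ put $x=1-q$ and $v=x(1-x)$. Here $ab>0.244$. Lemma \ref{L}(ii) gives $d\ge\min(0.045,v/4)$, and so $|l|^2\le4.1(v-d)\le1$. Bounding the exponential in (\ref{Dlow}) by its chord on $0\le|l|^2\le1$,
\[
D\ge0.233-0.057|l|^2\ge0.233-0.234(v-d).
\]
The quantity $aK=(q-a)(2-q/b)$ is at most its value at $a_-$, which is at most $0.155+0.733v-x^2$. Hence
\[
a(\cE-2)\le-0.078+0.967v-x^2-0.964d .
\]
We use $\max_x(\gamma v-x^2)=\gamma^2/[4(1+\gamma)]$. If $d\ge0.045$, the right-hand side is at most $-0.078+0.1189-0.0433$. If $d\ge v/4$, it is at most $-0.078+0.0764$. Both numbers are below $-0.001$.

This margin is uniform and (\ref{Dlow}) is Lipschitz in $|m|^2$. The assumption $\cE\ge2-c$ therefore leads to a contradiction for small $c$. This completes the proof of (\ref{goal}).

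\subsection{Near equality}

Let $a_-<a<a_+$ and $\cE\to2$. By (\ref{goal}), $q\to a$. By (\ref{id}), $\delta\to0$, and hence $d\to0$. Parts (ii) and (i) of lemma \ref{L} give, after relabelling, $|l_1|\to1$. Then (\ref{infl}) gives $|m_1|\to1$. Since $l_1\ge|m_1|-1$, it follows that $l_1\to1$. \hfill$\square$

\end{document}
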